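\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Core}{\mathrm{Core}_t}
\newcommand{\whp}{{\bf whp}}
\newcommand{\vep}{\varepsilon}

\title{Short proofs of the diameter bounds\\ for preferential attachment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dommers, van der Hofstad and Hooghiemstra showed that the diameter of an affine preferential attachment graph on $t$ vertices has order $\log t$ when the degree exponent $\tau$ exceeds $3$, and order $\log\log t$ when $\tau\in(2,3)$ and each vertex brings $m\ge2$ edges. We give short, self-contained proofs of all four of their bounds, in all three of their models.

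The main simplification concerns the $\log\log t$ upper bound. We replace the study of the degree sequence by a union bound over sets of old vertices. This gives the optimal leading constant $4/|\log(\tau-2)|+2/\log m$, with an additive error that is bounded in probability.
\end{abstract}

\section{Introduction}

Many real networks combine power-law degrees with very short distances. Barab\'asi and Albert \cite{BA} proposed to explain the degrees by \emph{preferential attachment} (PA), in which newcomers tend to link to vertices that are already well connected. The first rigorous results on degrees and on distances in this model are in \cite{BRST} and \cite{BR}. Dommers, van der Hofstad and Hooghiemstra \cite{DHH} then found that the order of the diameter changes when the degree exponent crosses $3$. Our aim is to prove their results by elementary means.

Fix an integer $m\ge1$ and a real number $\delta>-m$. The graph $G(t)=G_{m,\delta}(t)$ has vertex set $[t]=\{1,\dots,t\}$ and $mt$ edges. We write $D_i(t)$ for the degree of $i$, with loops counted twice. The three models of \cite{DHH} are as follows.
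\begin{itemize}
\item[(a)] For $m=1$, begin with one vertex carrying a loop. Vertex $t+1$ brings one edge. It ends at $i\in[t]$ with probability proportional to $D_i(t)+\delta$, and at $t+1$ itself with probability proportional to $1+\delta$. For $m\ge2$, take $G_{1,\delta/m}(mt)$ and merge consecutive blocks of $m$ vertices.
\item[(b)] This is defined like (a), except that the process with $m=1$ begins with two vertices joined by two edges and never creates a loop.
\item[(c)] Begin with two vertices joined by $2m$ edges. Given $G(t)$, the $m$ edges of vertex $t+1$ choose their ends independently, selecting $i\in[t]$ with probability proportional to $D_i(t)+\delta$.
\end{itemize}
The degree exponent is $\tau=3+\delta/m$. We use the abbreviations
\[
\kappa=2m+\delta,\qquad \gamma=m/\kappa,\qquad \chi=1-\gamma=(m+\delta)/\kappa .
\]
Thus $\tau-2=\chi/\gamma$, and $\gamma<1/2$ precisely when $\delta>0$.

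\subsection{Results on the diameter}

The diameter $\diam(G)$ is the largest finite distance in $G$. We write \whp\ for ``with probability tending to $1$ as $t\to\infty$''. Each theorem holds in each of the models (a)--(c).

\begin{theorem}[Logarithmic upper bound]\label{t:logup}
Let $m\ge1$ and $\delta>-m$. Then \whp\ $\diam(G(t))\le 19\log t$.
\end{theorem}

\begin{theorem}[Logarithmic lower bound for $\delta>0$]\label{t:loglow}
Let $m\ge1$ and $\delta>0$. There is $c=c(m,\delta)>0$ such that, \whp, all but a vanishing fraction of the connected pairs of vertices are at distance more than $c\log t$. In particular, \whp\ $\diam(G(t))\ge c\log t$.
\end{theorem}

The next theorem is the central one.

\begin{theorem}[Doubly logarithmic upper bound for $\delta<0$]\label{t:main}
Let $m\ge2$ and $\delta\in(-m,0)$. For each $\vep>0$ there is a constant $C$ such that, for all large $t$, with probability at least $1-\vep$,
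\begin{equation}\label{e:main}
\diam(G(t))\le\Big(\frac4{|\log(\tau-2)|}+\frac2{\log m}\Big)\log\log t+C .
\end{equation}
In particular, for every $\sigma>1/(3-\tau)$, \whp,
\begin{equation}\label{e:DHH}
\diam(G(t))\le\Big(\frac4{|\log(\tau-2)|}+\frac{4\sigma}{\log m}\Big)\log\log t .
\end{equation}
\end{theorem}

The bound \eqref{e:DHH} is the one in \cite{DHH}. It follows from \eqref{e:main} because $\sigma>1$.

\begin{theorem}[Doubly logarithmic lower bound]\label{t:lllow}
Let $m\ge2$, $\delta>-m$ and $\vep\in(0,1)$. Then \whp\ $\diam(G(t))\ge\vep\log\log t/\log m$.
\end{theorem}

\subsection{Discussion of earlier work and of the proofs}

Sharp constants have been found since \cite{DHH}. For $\delta<0$, Caravenna, Garavaglia and van der Hofstad \cite{CGH} proved that in model (a) the ratio $\diam(G(t))/\log\log t$ converges in probability to the constant in \eqref{e:main}. We recover the upper half of their theorem, but not the matching lower bound. Bounded error terms were obtained for typical distances by Jorritsma and Komj\'athy \cite{JK}; we have not seen one stated for the diameter. For $\delta>0$ and $m\ge 2$, the constants for typical distances and for the diameter are found in \cite{HZ} and \cite{DGLZ}. A textbook account of the subject is \cite[Chapter 8]{H}.

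The upper bounds in \cite{DHH,CGH} both rest on the estimate in \cite{DHH} for the diameter of a core of high-degree vertices. That estimate uses sharp asymptotics and concentration for the degree counts, and a comparison of an inner core with an Erd\H os--R\'enyi graph. The remaining vertices then require further degree estimates and, in \cite{CGH}, careful conditioning. Two observations let us avoid all of this.

First, it is enough to reach \emph{half the weight} of each layer of the core. We take as layers the initial segments $[s]$. These have so few subsets that a union bound joins every heavy subset of one layer to every heavy subset of the next. The only input is a lower bound on the total weight of $[s]$, which takes a few lines. The induction starts from vertex $1$, so no inner core is needed.

Second, the graph is a function of independent choices, one per edge. We may therefore explore it backwards in time without changing the law of the choices not yet seen. In the lower bounds, the same independence replaces the negative correlation lemma and the covariance computation of \cite{DHH}.

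Several ingredients are borrowed. The division into core and periphery, two-step connections through young vertices, and the counting of collisions come from \cite{DHH}. Doubly exponential layers go back to \cite{CL,RN}, and neighbourhoods of polylogarithmic size are also the starting point of \cite{CGH,DGLZ}. Joining all pairs of large sets by a union bound is a standard device for expanders. Sampling a vertex through a random half-edge is well known, see e.g.\ \cite{BB}. Mehrabian \cite{M} used it to compare PA-models with random recursive trees, and our proof of Theorem~\ref{t:logup} is essentially his. Path counting for PA-models is due to \cite{BR}, and operator norms are used for it in \cite{HZ}. The trees in the proof of Theorem~\ref{t:lllow} are a variant of those in \cite{DHH}.

\medskip
Section~\ref{s:log} describes the independent choices and proves Theorems~\ref{t:logup} and~\ref{t:loglow}. Theorem~\ref{t:main} is proved in Section~\ref{s:up} and Theorem~\ref{t:lllow} in Section~\ref{s:low}. Two short lemmas are proved in the appendix. Beyond elementary probability, we use only Hardy's inequality, the Efron--Stein inequality and the conditional Borel--Cantelli lemma, each stated where it is needed.

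\section{Independent choices and the $\log t$ bounds: Proof of Theorems \ref{t:logup} and \ref{t:loglow}}\label{s:log}

Direct each edge from the vertex that created it, its \emph{owner}, to its \emph{endpoint}. The initial parallel edges in (b) and (c) are directed half each way, so every vertex owns $m$ edges. Split each edge into two half-edges: a \emph{tail} of weight $1+\delta/m$, sitting at the owner, and a \emph{head} of weight $1$, sitting at the endpoint. The half-edges of $G(t)$ that sit in a set $A$ then have total weight
\[
W_t(A)=\sum_{i\in A}(D_i(t)+\delta).
\]

We condition on $G(2)$ throughout. An edge $e$ owned by $u\ge3$ \emph{picks} a half-edge $\xi_e$, with probability proportional to weight, from the following list:
\begin{itemize}
\item in model (c), the half-edges of $G(u-1)$;
\item in model (b), the half-edges of all edges created before $e$;
\item in model (a), the same as in (b), together with the tail of $e$.
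\end{itemize}
The endpoint of $e$ is the vertex at which $\xi_e$ sits. This reproduces the three growth rules. If we name half-edges as ``the tail of $f$'' or ``the head of $f$'', then the lists and their weights are deterministic. Hence \emph{the choices $\xi_e$ can be taken independent}.

The \emph{parent} of $e$ is the owner of the edge to which $\xi_e$ belongs. It is within distance $2$ of $u$. We call $u\ge3$ a \emph{founder} if all its $m$ edges have parent $u$. Any other $u\ge3$ owns an edge that ends in $[u-1]$. Founders occur only in model (a).

\begin{lemma}[Choice probabilities]\label{l:choice}
Let $e$ be owned by $u\ge3$.
\begin{enumerate}
\item[(i)] A set of half-edges of $G(u-1)$ with total weight $x$ contains $\xi_e$ with probability at least $x/(\kappa u)$.
\item[(ii)] Any given head is picked with probability at most $1/(\kappa(u-1))$.
\item[(iii)] The parent of $e$ lies in $[u]$ and equals any given vertex with probability at most $1/(u-1)$. All vertices of $[u-1]$ are equally likely. In particular, $u$ is a founder with probability at most $(u-1)^{-m}$.
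\end{enumerate}
\end{lemma}

\begin{proof}
The edges owned by one vertex have total weight $\kappa$. The list of $e$ contains all half-edges of $G(u-1)$ and only half-edges of $G(u)$, so its weight is between $\kappa(u-1)$ and $\kappa u$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{t:logup}]
Let $\mathcal R$ consist of $1$, $2$ and the founders. For $u\notin\mathcal R$, let $\pi(u)$ be the parent of the first edge of $u$ whose parent is not $u$. Given that $u\notin\mathcal R$, the vertex $\pi(u)$ is uniform on $[u-1]$ and independent of the older choices. Let $H_u$ be the number of applications of $\pi$ that take $u$ into $\mathcal R$. Then $\expec[2^{H_u}]\le u$ by induction, since $\frac2{u-1}\sum_{w<u}w=u$. By Markov's inequality, \whp\ $2^{H_u}\le t^3$ for all $u\le t$. Every vertex is then within distance $6\log_2t<9\log t$ of $\mathcal R$.

It remains to see that, \whp, two connected vertices of $\mathcal R$ are within distance $\log t$. In models (b) and (c), $\mathcal R$ is the adjacent pair $\{1,2\}$. In model (a) with $m=1$, components never merge, so distinct vertices of $\mathcal R$ are connected only if they are $1$ and $2$ and are adjacent. In model (a) with $m\ge2$, Lemma~\ref{l:conn} gives an almost surely finite $T$ such that $\mathcal R\subseteq[T]$ and $G(T)$ is connected, and \whp\ $T\le\log t$.
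\end{proof}

\subsection{The lower bound for $\delta>0$}

We use Hardy's inequality \cite[Theorem 326]{HLP}: for $z_1,z_2,\ldots\ge0$,
\begin{equation}\label{e:hardy}
\sum_{u\ge1}\Big(\frac1u\sum_{w\le u}z_w\Big)^2\le4\sum_{u\ge1}z_u^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:loglow}]
As $\gamma<1/2$, we can fix an integer $r\ge2$ with $\theta:=2\gamma(1+1/r)<1$. Condition on $G(r)$. Regard both the vertices and the edges of $G(t)$ as \emph{nodes}, and draw one arrow out of each edge $e$. If $e$ lies in $G(r)$ or picks a tail, the arrow leads to the endpoint of $e$. Otherwise $e$ picks the head of some $f$, and the arrow leads to $f$. The arrows are independent. They form a forest with one tree for each vertex $v$, consisting of $v$ and the edges that end at $v$.

Let $P(x,y)$ be the probability of an arrow from node $x$ to node $y$. Let $U(x,y)=1$ if one of $x,y$ owns the other, and $U(x,y)=0$ otherwise. Put
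\[
S=\sum_{i,j\ge0}P^i(P^{\mathsf T})^j .
\]
A self-avoiding path $v_0,\dots,v_k$ in $G(t)$ lifts to a path of nodes that crosses the trees of $v_0,\dots,v_k$ in turn. It passes from one tree to the next by a step between an edge and its owner. Inside each tree it first follows arrows and then goes against them. The arrows used start at distinct nodes, so their probabilities multiply. Thus $v_0$ and $v_k$ are at distance $k$ with probability at most $\big(S(US)^k\big)(v_0,v_k)$. Summing over $v_0$ and $v_k$, we obtain
\begin{equation}\label{e:pairs}
\expec\big[\#\{\text{ordered pairs at distance }k\}\big]\le t\,\|S\|^{k+1}\|U\|^k,
\end{equation}
where $\|\cdot\|$ is the operator norm on $\ell^2$. Here $\|U\|=\sqrt m$, as $U$ is the adjacency matrix of disjoint stars with $m$ leaves.

To bound $\|S\|$, write $P=Q+R$, where $Q$ records the arrows into edges and $R$ those into vertices. Let $x\ge0$ be a vector, and let $z_w$ be its mean over the edges owned by $w$. For $e$ owned by $u>r$, Lemma~\ref{l:choice} gives
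\[
(Qx)_e\le\frac{m}{\kappa(u-1)}\sum_{w\le u}z_w\le\frac\theta2\cdot\frac1u\sum_{w\le u}z_w,
\qquad (Rx)_e\le\frac2u\sum_{w\le u}x_w .
\]
The $mr$ edges of $G(r)$ have zero rows in $Q$ and unit rows in $R$. Since $m\sum_wz_w^2\le\|x\|^2$, it follows from \eqref{e:hardy} that $\|Q\|\le\theta$ and $\|R\|^2\le m(16+r)$. No arrow leaves a vertex, so $P^i=Q^{i-1}P$ for $i\ge1$. Hence $\|S\|\le\big(1+\|P\|/(1-\theta)\big)^2$, which is bounded uniformly in $t$ and $G(r)$.

By \eqref{e:pairs}, for small enough $c>0$ the expected number of pairs within distance $c\log t$ is $O(t^{3/2})$. So \whp\ there are at most $t^{7/4}$ such pairs. On the other hand, the oldest vertex of a component is $1$, $2$ or a founder, so the expected number of components is $O(\log t)$. Thus \whp\ there are at most $(\log t)^2$ components and, by Cauchy--Schwarz, at least $t^2/(\log t)^2$ connected ordered pairs.
\end{proof}

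\section{The $\log\log t$ upper bound for $\delta<0$: Proof of Theorem \ref{t:main}}\label{s:up}

In this section $m\ge2$, $\delta\in(-m,0)$ and $t$ is large. Put
\[
n=\lfloor t/3\rfloor,\qquad W=W_n,\qquad \rho=\frac\gamma\chi=\frac1{\tau-2}>1,\qquad K=\Big\lceil\frac{\log\log t}{\log\rho}\Big\rceil,
\]
and define
\[
\Core=\{i\in[n]:\ i\text{ is within distance $2K$ of vertex $1$ in }G(2n)\}.
\]
The proof has two parts. The core carries a positive fraction of the weight, and in that case every vertex is close to it.

\begin{proposition}[The core is heavy]\label{p:core}
For each $\vep>0$ there is $\eta>0$ such that $\prob(W(\Core)\ge\eta t)\ge1-\vep$ for all large $t$.
\end{proposition}

\begin{proposition}[A heavy core is near every vertex]\label{p:per}
For each $\eta\in(0,1)$ there is a constant $C$ such that the following event has probability $o(1)$: $W(\Core)\ge\eta t$, and some vertex of $G(t)$ is at distance more than $\log\log t/\log m+C$ from $\Core$.
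\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
With probability at least $1-\vep-o(1)$, every vertex is within distance $2K+\log\log t/\log m+C$ of vertex $1$. Doubling this gives \eqref{e:main}, since $\vep$ is arbitrary.
\end{proof}

\subsection{The weight of the core}

The only fact about degrees that we need is the following bound, proved as Lemma~\ref{l:urn}:
\begin{equation}\label{e:urn}
\prob\big(W([s])\le\lambda n^\gamma s^\chi\big)\le\frac{3\lambda}{m+\delta}\qquad(1\le s<n,\ \lambda>0).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:core}]
With $a=3/(\gamma-\chi)$, define
\[
x_j=\exp(-\rho^j-aj),\qquad s_j=\lceil nx_j\rceil,\qquad h_j=ne^{-j}x_j^\chi .
\]
The $j$th layer is $[s_j]$, and $h_j$ will be a lower bound on its weight. Since $\chi\rho=\gamma$, we have $x_{j+1}^\chi=x_j^\gamma e^{3j-\chi a}$, and therefore
\begin{equation}\label{e:prod}
h_jh_{j+1}=n^2x_j\,e^{j-1-\chi a}.
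\end{equation}
Let $L$ be the first index with $s_L=1$. Then $L\le K$, and $s_j\le2nx_j$ for $j<L$. Let $J$ be a large constant, so that $J<L$ for large $t$.

For $A,B\subseteq[n]$, call $u\in(n,2n]$ a \emph{connector} if its first edge picks a half-edge of $G(n)$ in $A$ and its second edge picks one in $B$. Consider the following two events.
\begin{enumerate}
\item[(I)] $W([s_j])\ge h_j$ for all $J\le j\le L$.
\item[(II)] For all $J\le j<L$, every pair $A\subseteq[s_{j+1}]$, $B\subseteq[s_j]$ with $W(A)\ge h_{j+1}/2$ and $W(B)\ge h_j/2$ has a connector.
\end{enumerate}
By \eqref{e:urn}, (I) fails with probability at most $\frac3{m+\delta}\sum_{j\ge J}e^{-j}$.

For (II), condition on $G(n)$ and fix such a pair. By Lemma~\ref{l:choice}(i), the $n$ candidates are connectors independently, each with probability at least $h_jh_{j+1}/(16\kappa^2n^2)$. By \eqref{e:prod}, the pair has no connector with probability at most $\exp(-c\,e^js_j)$, where $c>0$ depends only on $m$ and $\delta$. There are at most $4^{s_j}$ pairs. So, for large $J$, (II) fails with probability at most
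\[
\sum_{j=J}^{L-1}\big(4\exp(-c\,e^j)\big)^{s_j}\le\sum_{j\ge J}e^{-j}.
\]
Fix $J$ so that (I) and (II) both hold with probability at least $1-\vep$, and assume that they do.

Let $A_j$ be the set of vertices of $[s_j]$ within distance $2(L-j)$ of vertex $1$ in $G(2n)$. We claim that $W(A_j)\ge h_j/2$ for $j=L,L-1,\dots,J$. For $j=L$ this follows from (I), as $A_L=[s_L]=\{1\}$. Suppose that it holds for $j+1$. By the definition of $A_j$, the sets $A_{j+1}$ and $B=[s_j]\setminus A_j$ have no connector. Hence $W(B)<h_j/2$ by (II), and so $W(A_j)\ge h_j/2$ by (I). This proves the claim.

Finally, $A_J\subseteq\Core$, and $h_J/2$ is a constant multiple of $n$.
\end{proof}

\subsection{From the periphery to the core}

\begin{proof}[Proof of Proposition~\ref{p:per}]
Call a vertex \emph{early} if it lies in $[2n]$ and \emph{late} otherwise, and use the same words for the edges it owns. The early choices determine $\Core$ and the event $\mathcal H=\{W(\Core)\ge\eta t\}$. Call a late edge \emph{lucky} if it picks a half-edge of $G(n)$ that sits in $\Core$. Given the early choices, on $\mathcal H$, each late edge is lucky with probability at least $p=\eta/\kappa$.

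Let $F$ be a set of early edges. A late vertex \emph{serves} $F$ if its first edge picks the head of an edge in $F$ and its second edge is lucky. The endpoint of some edge in $F$ is then within distance $2$ of $\Core$. Each late vertex serves $F$ with probability at least $p|F|/(\kappa t)$. So, given the early choices, on $\mathcal H$, for any fixed set of at least $t/4$ late vertices,
\begin{equation}\label{e:serve}
\prob(\text{none of them serves }F)\le e^{-q|F|},\qquad\text{where } q=p/(4\kappa).
\end{equation}
We set
\[
b=\tfrac13\chi(1-e^{-q}),\qquad \ell=\lceil2/b\rceil,\qquad N=\lceil4q^{-1}\log t\rceil,\qquad k=\ell+\lceil\log_mN\rceil .
\]
Then $k=\log\log t/\log m+O(1)$. We show that, on $\mathcal H$ and outside an event of probability $o(1)$, every vertex is within distance $k+3$ of $\Core$. Call a vertex \emph{old} if it is at most $t^b$.

\smallskip
\emph{Step 1: old vertices.} For old $i$, let $F_i$ be the set of early edges that pick a tail at $i$. The first edges of the vertices $u\in(t^b,2n]$ lie in $F_i$ independently, with probability at least $\chi/u$. By \eqref{e:serve}, the probability that $\mathcal H$ holds and no vertex serves $F_i$ is at most
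\[
\expec\big[e^{-q|F_i|}\big]\le\prod_{t^b<u\le2n}\Big(1-\frac{3b}u\Big)=O\big(t^{-3b(1-b)}\big)=O(t^{-2b}).
\]
Summing over $i$, we may assume that every old vertex is within distance $2$ of $\Core$. We may also assume that all founders are old, since $\sum_{u>t^b}(u-1)^{-m}=o(1)$.

\smallskip
\emph{Step 2: neighbourhoods grow.} Fix a vertex $v$. Let $V_j$ be the set of vertices reachable from $v$ by a directed path of length at most $j$. Let $E_j$ be the smallest set that contains the $m|V_j|$ edges owned by $V_j$, and contains $f$ whenever one of its members picks the head of $f$. Every edge in $E_j$ has its endpoint in $V_{j+1}$.

Read the choices of the edges in $E_0$, then of those in $E_1\setminus E_0$, and so on, one at a time. We do this in an order in which each edge to be read is determined by the previous readings. Stop after $N$ readings, or when the next edge has an old owner, or when $E_k$ is exhausted.

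Call a reading a \emph{collision} if its parent was also the parent in a previous reading. By Lemma~\ref{l:choice}(iii), this has conditional probability at most $N/(t^b-1)$. The probability of $\ell$ or more collisions is thus at most $\big(N^2/(t^b-1)\big)^\ell=o(1/t)$. So we may assume that every $v$ has fewer than $\ell$ collisions.

If $V_{k+1}$ contains an old vertex, then $v$ is within distance $k+3$ of $\Core$ by Step~1. We claim that otherwise all $N$ readings are made. Suppose not. An edge with an old owner has an old endpoint, so $E_k$ contains no such edge. Hence $E_k$ is read completely, and $|E_k|<N$.

For $j\le k$, the edges in $E_j$ have at least $|E_j|-\ell$ distinct parents. Each parent either lies in $V_{j+1}$, or owns one of the $|E_j|-m|V_j|$ edges of $E_j$ that are not owned by $V_j$. Therefore $|V_{j+1}|\ge m|V_j|-\ell$ and, as $m\ge2$,
\[
|V_{j+1}|-\ell\ge m\big(|V_j|-\ell\big).
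\]
Moreover, the smallest vertex of $V_j$ is not a founder, so it has an edge to a still smaller vertex. This gives $|V_\ell|\ge\ell+1$. It follows that $|E_k|\ge|V_k|\ge m^{k-\ell}\ge N$, a contradiction.

\smallskip
\emph{Step 3: $N$ readings suffice.} Condition on the early choices, and suppose that $\mathcal H$ holds. Each late edge that we read is lucky with conditional probability at least $p$. So the probability that at least $N/2$ late edges are read and none is lucky is at most $(1-p)^{N/2}\le t^{-2}$.

Suppose instead that the set $F$ of early edges read has $|F|\ge N/2$. At least $t/3-N\ge t/4$ late vertices have had none of their choices read. Given the readings, these choices are still independent with their original laws. By \eqref{e:serve}, no vertex serves $F$ with probability at most $e^{-qN/2}\le t^{-2}$.

Sum these two bounds over $v$. Outside an event of probability $2/t$, whenever $N$ readings are made, some edge of $E_k$ has its endpoint within distance $2$ of $\Core$. That endpoint lies in $V_{k+1}$, so $v$ is within distance $k+3$ of $\Core$.
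\end{proof}

\section{The $\log\log t$ lower bound: Proof of Theorem \ref{t:lllow}}\label{s:low}

Let $k=\lceil\vep\log\log t/\log m\rceil$ and $M=1+m+\dots+m^k=O((\log t)^\vep)$. A complete $m$-ary tree $\mathcal T$ of depth $k$, on $M$ distinct vertices in $(t/2,t]$, is called \emph{secluded} if
\begin{itemize}
\item the $j$th edge of each non-leaf vertex picks a tail at its $j$th child, for $1\le j\le m$;
\item no other edge has its parent in $\mathcal T$.
\end{itemize}
No other edge then ends in $\mathcal T$. Indeed, the first one to do so would pick a tail in $\mathcal T$ or the head of an edge of $\mathcal T$, and so would have its parent in $\mathcal T$. The non-leaf vertices thus meet only edges of $\mathcal T$, and the root is at distance exactly $k$ from the leaves in $G(t)$. Let $Z$ be the number of secluded trees.

\begin{lemma}[Mean number of secluded trees]\label{l:mean}
$\expec[Z]\ge t^{1-o(1)}$.
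\end{lemma}

\begin{proof}
Split $(t/2,t]$ into $k+1$ intervals of nearly equal length, and place the levels of the tree in these intervals in decreasing order. For large $t$ there are at least $(t/(4k+4))^M$ such placements. By Lemma~\ref{l:choice}, each of the $M-1$ tree edges makes the required choice with probability at least $\chi/t$. Any other edge has its parent in the tree with probability at most $3M/t$, and cannot do so if its owner is at most $t/2$. By independence,
\[
\expec[Z]\ge\Big(\frac t{4k+4}\Big)^M\Big(\frac\chi t\Big)^{M-1}\Big(1-\frac{3M}t\Big)^{mt}=t\,e^{-O(M\log k)}=t^{1-o(1)}.\qedhere
\]
\end{proof}

\begin{lemma}[Variance of the number of secluded trees]\label{l:var}
$\Var(Z)\le2mt$.
\end{lemma}

\begin{proof}
The root of a secluded tree is the parent of no edge. Any other vertex of the tree is the parent of exactly one edge, which is owned by its predecessor. So each vertex of the tree determines the root, and hence the tree. Distinct secluded trees are therefore disjoint.

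Changing one choice $\xi_e$ can destroy only a tree that contains the owner of $e$ or the new parent of $e$. By symmetry it also creates at most two trees, so $Z$ changes by at most $2$. The Efron--Stein inequality, in the form of \cite{S}, states that a function of independent variables has variance at most $\frac12\sum_e\expec[(Z-Z^{(e)})^2]$, where $Z^{(e)}$ is its value after resampling the variable $e$. There are at most $mt$ variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lllow}]
By Chebyshev's inequality and Lemmas~\ref{l:mean} and~\ref{l:var},
\[
\prob(\diam(G(t))<k)\le\prob(Z=0)\le\Var(Z)/\expec[Z]^2\le t^{-1+o(1)}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

\subsection{The weight of an initial segment}

\begin{lemma}[Initial segments are heavy]\label{l:urn}
Let $m\ge2$, $\delta>-m$ and $1\le s<n$. Then \eqref{e:urn} holds for all $\lambda>0$.
\end{lemma}

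\begin{proof}
Put $X_u=W_u([s])$. We have $X_{s+1}\ge\kappa s$: for $s\ge2$ this is the total weight of $G(s)$, and for $s=1$ it holds because $D_1(2)\ge2m$. In particular $X_{s+1}-m\ge(m+\delta)s>0$.

For $u>s$, the increment $\Delta=X_{u+1}-X_u$ lies in $[0,m]$, so
\[
\frac1{X_{u+1}-m}=\frac1{X_u-m}\Big(1-\frac\Delta{X_u-m+\Delta}\Big)\le\frac1{X_u-m}\Big(1-\frac\Delta{X_u}\Big).
\]
By Lemma~\ref{l:choice}(i), $\expec[\Delta\mid G(u)]\ge\gamma X_u/(u+1)$. Iterating,
\[
\expec\Big[\frac1{X_n}\Big]\le\expec\Big[\frac1{X_n-m}\Big]\le\frac1{(m+\delta)s}\prod_{u=s+2}^n\Big(1-\frac\gamma u\Big)\le\frac1{(m+\delta)s}\Big(\frac{s+2}{n+1}\Big)^\gamma\le\frac3{(m+\delta)n^\gamma s^\chi}.
\]
Now apply Markov's inequality to $1/X_n$.
\end{proof}

\subsection{Connectivity in model (a)}

\begin{lemma}[Eventual connectivity]\label{l:conn}
In model (a) with $m\ge2$, there is almost surely a finite $T\ge2$ such that $G(T)$ is connected and no founder exceeds $T$.
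\end{lemma}

\begin{proof}
Since $\sum_u(u-1)^{-m}<\infty$, there are almost surely finitely many founders. After time $2$ only founders create components, so components merge only finitely often.

If $G(u)$ is disconnected, then its lightest component has weight between $m+\delta$ and $\kappa u/2$. By Lemma~\ref{l:choice}(i), the first two edges of $u+1$ join it to another component with conditional probability at least $\chi/(3u+3)$. The conditional Borel--Cantelli lemma \cite[Section 12.15]{W} states that, almost surely, adapted events occur infinitely often if the sum of their conditional probabilities diverges. Hence $G(u)$ is connected for infinitely many $u$. Take $T$ to be such a time after the last founder.
\end{proof}

\end{document}
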